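\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\textit{\roman*})},ref={(\roman*)},wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Norm}{\operatorname{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\fp}[1]{\left\{#1\right\}}
\newcommand{\fpa}[1]{\left\lVert #1\right\rVert}
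\newcommand{\set}[2]{\left\{#1\ \middle|\ #2\right\}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Salem numbers, Pell equations, and generalised polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byszewski and Konieczny proved that the values of a linear recurrent sequence of Salem type form a generalised polynomial set. We give a short elementary proof, based on the observation that the powers of a suitable power of a Salem number are cut out by one Pell equation and one congruence. A few more lines show that every subset of the set of values is generalised polynomial, which answers a question of the same authors. We also give a short proof of their theorem that passes from sets of values to sets of powers for an arbitrary algebraic number.
\end{abstract}

\maketitle

\section{Introduction}

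A generalised polynomial is a function given by a formula in which variables and real constants are combined by sums, products and the floor function. A set is called generalised polynomial if its indicator function has such a formula. For example, $\floor{n/3}+\floor{-n/3}+1$ detects the multiples of $3$.

Much sparser sets can be detected too, such as the Fibonacci numbers. More generally, the values of an integer linear recurrent sequence form a generalised polynomial set whenever the characteristic polynomial is the minimal polynomial of a Pisot unit that is either quadratic, or cubic with nonreal conjugates \cite{BK18,AK}. On the other hand, the powers of an integer $k\geq 2$ never form such a set \cite{Kon}.

Our main subject is the corresponding result for Salem numbers. Let $\beta>1$ be a real algebraic integer whose other conjugates lie in the closed unit disc. It is a \emph{Salem number} if one of them lies on the unit circle, and a \emph{Pisot number} otherwise. The following is the first main theorem of Byszewski and Konieczny \cite{BK}, in its stronger, rational-valued form \cite[Thm.\ 5.4]{BK}.

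\begin{alphatheorem}\label{thm:A}
If a sequence $(n_i)_{i=0}^\infty$ of rational numbers satisfies the linear recurrence given by the minimal polynomial of a Salem number, then $\set{n_i}{i\in\NN_0}$ is a generalised polynomial subset of $\QQ$.
\end{alphatheorem}

The heart of the matter is to recognise the powers of the Salem number $\beta$ inside $\QQ(\beta)$. The proof in \cite{BK}, which is the only one we know of, does this in three steps. It shows that the set of all Salem numbers in the field is generalised polynomial, invokes Salem's theorem \cite{Sal} that these are the powers of a single number, and isolates the powers of $\beta$ by Chevalley's congruence subgroup theorem for units \cite{Che}. We replace all three steps by the identity
\begin{equation}\label{eq:pell}
\set{\gamma^i}{i\in\ZZ}=\set{x\in 1+(\gamma-1)\ZZ[\beta]}{xx^*=1}.
\end{equation}
Here $\gamma$ is a suitable power of $\beta$, and $x\mapsto x^*$ is the automorphism of $\QQ(\beta)$ that inverts $\beta$. The identity follows from the fact that a nonzero algebraic integer has norm at least $1$ in absolute value. No structure theory of units is needed. To pass from powers to values we keep the idea of \cite[Lem.\ 5.1, Prop.\ 5.2]{BK}, which is to round and then try finitely many corrections. Doing this in integer coordinates removes the splitting field, the Vandermonde system and the automorphisms of $\CC$ on which that argument relies.

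The second main theorem of \cite{BK} goes from values to powers, and has the longest proof in that paper. We again treat its general form \cite[Thm.\ 6.1]{BK}, in which $\beta$ need not be integral.

\begin{alphatheorem}\label{thm:B}
Let $(n_i)_{i=0}^\infty$ be a nonzero sequence of rational numbers satisfying the linear recurrence given by the minimal polynomial of an algebraic number $\beta$. If $\set{n_i}{i\in\NN_0}$ is generalised polynomial in $\QQ$, then $\set{\beta^i}{i\in\NN_0}$ is generalised polynomial in $\QQ(\beta)$.
\end{alphatheorem}

The proof in \cite{BK} forms an auxiliary set $Y$ from trace conditions and determines it up to finitely many elements. This takes repeated applications of the $S$-unit theorem, Schlickewei's uniform version of the Skolem--Mahler--Lech theorem \cite{Sch}, and a case distinction for reciprocal numbers. An iteration and Chevalley's theorem then extract the powers. We use the same set $Y$, but only need to know that it is covered by finitely many geometric progressions, since an elementary interpolation argument does the rest. The covering comes from a single application of the $S$-unit theorem in its uniform version \cite{ESS}. This is the only deep result used in the paper, and it plays no part in Theorem \ref{thm:A}.

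A set is \emph{hereditary} if all its subsets are generalised polynomial. It is shown in \cite{BK} that the Pisot examples above are hereditary, and \cite[Question 1.2]{BK} asks whether the sets in Theorem \ref{thm:A} are. We obtain a positive answer along the way.

\begin{alphatheorem}\label{thm:C}
Let $\beta$ be a Salem number, let $(n_i)_{i=0}^\infty$ be a corresponding sequence as in Theorem \ref{thm:A}, and let $I\subset\NN_0$. Then $\set{\beta^i}{i\in I}\subset\QQ(\beta)$ and $\set{n_i}{i\in I}\subset\QQ$ are generalised polynomial.
\end{alphatheorem}

Several of our tools are classical. The proof of \eqref{eq:pell} is modelled on the usual descent for Pell's equation, which also underlies Salem's theorem. Congruences between powers of a unit are a familiar device in definability problems; see \cite[\S5]{Rob} and \cite{Den}. Interpolation along lacunary sequences is well known in harmonic analysis, and Proposition \ref{prop:cosets} is a variant of a theorem of Strzelecki \cite{Str} (see also \cite{Le}). We prove it with Katznelson's colouring of lacunary distance graphs \cite{Kat}. An interpolation argument special to Pisot numbers appears in \cite[Prop.\ 3.2]{BK}.

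Section \ref{sec:gp} collects the closure properties we need, and Section \ref{sec:salem} contains the whole proof of Theorem \ref{thm:A}. Interpolation and Theorem \ref{thm:C} are the subject of Section \ref{sec:her}. Theorem \ref{thm:B} is proved in Section \ref{sec:pow}.

\subsection*{Notation}
We write $\NN$ and $\NN_0$ for the positive and the nonnegative integers, $\fp{t}=t-\floor{t}$ for the fractional part, and $\fpa{t}$ for the distance from $t$ to $\ZZ$. The group generated by $\gamma\in\CC^\times$ is $\langle\gamma\rangle$. Traces and norms are taken down to $\QQ$.

\section{Generalised polynomial maps on rational vector spaces}\label{sec:gp}

Let $V$ be a finite-dimensional vector space over $\QQ$. The \emph{generalised polynomial maps} $V\to\RR$ are those obtained from real constants and $\QQ$-linear maps $V\to\RR$ by finitely many sums, products and floors. A subset of $V$ is \emph{generalised polynomial} if its indicator function is. The $\QQ$-linear maps $V\to\RR$ are exactly the restrictions of linear functionals on $V\otimes\RR$, so for number fields this agrees with \cite[\S2]{BK}. For subsets of $\ZZ\subset\QQ$ it agrees with the usual notion, because $\ZZ$ is generalised polynomial in $\QQ$ by the following standard lemma (compare \cite[Prop.\ 2.1]{BK}).

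\begin{lemma}\label{lem:closure}
Let $V$ and $W$ be finite-dimensional vector spaces over $\QQ$.
\begin{enumerate}
\item\label{it:bool} Generalised polynomial subsets of $V$ are closed under complements, finite unions and finite intersections. They include the sets $\{f\in\ZZ\}$, $\{f=0\}$ and $\{0\leq f<1\}$ for every generalised polynomial map $f$, and hence all finite sets and all subspaces.
\item\label{it:pre} Let $g=\sum_j g_jw_j\colon V\to W$ be a finite sum, where $w_j\in W$ and the $g_j$ are rational-valued generalised polynomial maps. Then preimages under $g$ of generalised polynomial sets are generalised polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
Boolean operations are polynomial in the indicator functions. For real $t$ we have $1_\ZZ(t)=\floor{t}+\floor{-t}+1$. Moreover, $t=0$ exactly when $t$ and $\sqrt2\,t$ are both integers, and $0\leq t<1$ exactly when $\floor{t}=0$. This gives \ref{it:bool}. If $f\colon W\to\RR$ is $\QQ$-linear, then $f\circ g=\sum_j f(w_j)g_j$ is generalised polynomial. By induction on the formula, the same holds for every generalised polynomial $f$, which gives \ref{it:pre}.
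\end{proof}

We use this lemma freely. Part \ref{it:pre} covers all affine maps, so generalised polynomial subsets of a number field can be translated and dilated. Applied to a projection, it also shows that a generalised polynomial subset of a subspace of $V$ is generalised polynomial in $V$.

Finally, let $\beta$ be algebraic of degree $m$, and let a rational sequence $(n_i)_{i=0}^\infty$ satisfy the recurrence given by its minimal polynomial. Define a $\QQ$-linear map $L\colon\QQ(\beta)\to\QQ$ by $L(\beta^i)=n_i$ for $0\leq i<m$. The recurrence then gives
\begin{equation}\label{eq:L}
n_i=L(\beta^i)\qquad\text{for all }i\in\NN_0.
\end{equation}
Since the trace form is nondegenerate, every $\QQ$-linear map from a number field to $\QQ$ has the form $x\mapsto\Tr(zx)$ for some $z$ in that field.

\section{Salem numbers}\label{sec:salem}

Our aim here is Theorem \ref{thm:A}. Let $\beta$ be a Salem number of degree $m$ and put $K=\QQ(\beta)\subset\RR$. If $\alpha$ is a conjugate of modulus $1$, then $1/\alpha=\overline{\alpha}$ is also a conjugate, so by irreducibility the set of conjugates is closed under inversion. It therefore consists of $\beta$, $1/\beta$, and $m-2$ points $\alpha\neq1$ of the unit circle. In particular $\beta$ has norm $\pm1$, and is a unit of the ring $\ZZ[\beta]$.

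Let $x\mapsto x^*$ be the automorphism of $K$ with $\beta^*=1/\beta$. An embedding $\sigma$ with $\abs{\sigma(\beta)}=1$ satisfies $\sigma(x^*)=\overline{\sigma(x)}$ for all $x\in K$, since it does so for $x=\beta$. Thus, if $xx^*=1$, the embeddings of $K$ send $x$ to $x$, $1/x$ and $m-2$ numbers of modulus $1$, and so
\begin{equation}\label{eq:upper}
\abs{\Norm(x-1)}\leq 2^m\max\bigl(\abs{x},\abs{x}^{-1}\bigr).
\end{equation}

\begin{proposition}\label{prop:pell}
The identity \eqref{eq:pell} holds with $\gamma=\beta^d$ for infinitely many $d\in\NN$. For each such $d$, the set $\set{\gamma^i}{i\in\NN}$ is generalised polynomial in $K$.
\end{proposition}

\begin{proof}
By the pigeonhole principle, there is a sequence of integers $d\to\infty$ along which $\alpha^{d-1}\to1$ for all conjugates $\alpha$ of modulus $1$. Along this sequence,
\[
\beta^{-d}\abs{\Norm(\beta^d-1)}=(1-\beta^{-d})^2\prod_{\abs{\alpha}=1}\abs{\alpha^d-1}\longrightarrow\prod_{\abs{\alpha}=1}\abs{\alpha-1}>0.
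\]
Hence for infinitely many $d$ the number $\gamma=\beta^d$ satisfies
\begin{equation}\label{eq:lower}
\abs{\Norm(\gamma-1)}>2^m\gamma^{1/2}.
\end{equation}

Fix such a $\gamma$, and let $H$ be the right-hand side of \eqref{eq:pell}. We have $\gamma\gamma^*=1$, and $\gamma^{\pm1}\equiv1$ modulo $\gamma-1$ in $\ZZ[\beta]$. So $H$ is stable under multiplication by $\gamma^{\pm1}$, and it contains $1$. Conversely, let $x\in H$. After multiplying by a power of $\gamma$ we may assume that $\gamma^{-1/2}\leq\abs{x}\leq\gamma^{1/2}$. By \eqref{eq:upper} and \eqref{eq:lower}, the algebraic integer $(x-1)/(\gamma-1)$ has norm of absolute value less than $1$. It is therefore zero, and $x=1$. This proves \eqref{eq:pell}.

It follows that $x\in K$ is a positive power of $\gamma$ if and only if $xx^*=1$, $0\leq x^*<1$, and $(x-1)/(\gamma-1)$ has integer coordinates in the basis $1,\beta,\dots,\beta^{m-1}$. Each of these conditions defines a generalised polynomial set.
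\end{proof}

The next lemma carries sets of powers over to sets of values.

\begin{lemma}\label{lem:transfer}
Let $\beta$ be a Salem or Pisot number, and let $L\colon\QQ(\beta)\to\QQ$ be $\QQ$-linear. If $E\subset\set{\beta^i}{i\in\NN_0}$ is generalised polynomial in $\QQ(\beta)$, then $L(E)$ is generalised polynomial in $\QQ$.
\end{lemma}

\begin{proof}
We may assume that $L\neq0$. Let $m$ be the degree of $\beta$, and write $x=\sum_{j=0}^{m-1}a_j(x)\beta^j$ with $a_j(x)\in\QQ$. For each $z\in\QQ(\beta)$ we have $\Tr(z\beta^i)=z\beta^i+O(1)$ for $i\in\NN_0$. Applying this to the linear maps $a_j$ and $L$, we find real numbers $\theta_j$ with $a_j(\beta^i)=\theta_jL(\beta^i)+O(1)$. Put
\[
g(n)=\sum_{j=0}^{m-1}\floor{\theta_jn}\beta^j\qquad(n\in\QQ).
\]
The differences $\beta^i-g(L(\beta^i))$ have bounded integer coordinates, so they lie in a finite set $C$. Therefore
\[
L(E)=\bigcup_{c\in C}\set{n\in\QQ}{g(n)+c\in E\ \text{ and }\ L(g(n)+c)=n},
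\]
and this set is generalised polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
With $\gamma=\beta^d$ as in Proposition \ref{prop:pell}, the set
\begin{equation}\label{eq:union}
\set{\beta^i}{i\in\NN_0}=\bigcup_{r=1}^{d}\beta^{-r}\set{\gamma^i}{i\in\NN}
\end{equation}
is generalised polynomial. Now apply Lemma \ref{lem:transfer} to the map $L$ from \eqref{eq:L}.
\end{proof}

\section{Hereditary generalised polynomial sets}\label{sec:her}

We turn to Theorem \ref{thm:C}, and prepare the interpolation step for Theorem \ref{thm:B}. Call a set $D\subset\CC^\times$ \emph{$4$-lacunary} if its elements can be listed as a finite or infinite sequence $u_0,u_1,\dots$ with $\abs{u_{i+1}}\geq4\abs{u_i}$.

\begin{lemma}\label{lem:interp}
Let $D$ be $4$-lacunary.
\begin{enumerate}
\item\label{it:xi} For every map $t\colon D\to\RR$ there is $\xi\in\CC$ with $\fpa{\Re(\xi u)-t(u)}\leq1/6$ for all $u\in D$.
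\item\label{it:her} If $D$ is a generalised polynomial subset of a number field $M\subset\CC$, then $D$ is hereditary.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varepsilon_0,\varepsilon_1,\ldots\in[-1/2,1/2]$ successively so that
\[
\varepsilon_i+\sum_{j<i}\varepsilon_j\Re(u_i/u_j)\equiv t(u_i)\pmod 1,
\]
and put $\xi=\sum_j\varepsilon_j/u_j$. The terms with $j>i$ contribute at most $\frac12\sum_{k\geq1}4^{-k}=\frac16$ in absolute value to $\Re(\xi u_i)$. This proves \ref{it:xi}. Given $E\subset D$, take $t=1/4$ on $E$ and $t=3/4$ on $D\setminus E$. Then $E=\set{x\in D}{0\leq 2\fp{\Re(\xi x)}<1}$. Since $x\mapsto\Re(\xi x)$ is $\QQ$-linear on $M$, this proves \ref{it:her}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose $\gamma\geq4$ in Proposition \ref{prop:pell}. Each of the $d$ sets on the right of \eqref{eq:union} is then $4$-lacunary and generalised polynomial, hence hereditary. So $\set{\beta^i}{i\in I}$ is generalised polynomial, and by Lemma \ref{lem:transfer} so is $\set{n_i}{i\in I}$.
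\end{proof}

\begin{remark}
The same argument recovers the results on Pisot units \cite[Thms.\ 1.1, 3.3, 4.4]{BK}. Let $\beta$ be a Pisot unit that is quadratic, or cubic with nonreal conjugates, and replace the equation $xx^*=1$ by $\Norm(x)^2=1$. Its solutions satisfy $\abs{\sigma(x)}=\abs{x}^{-1/(m-1)}$ for every embedding $\sigma\neq\mathrm{id}$, which gives \eqref{eq:upper}. Inequality \eqref{eq:lower} holds for all large $d$, because $\beta^{-d}\abs{\Norm(\beta^d-1)}\to1$. The positive powers of $\gamma$ are selected by the condition $\abs{\sigma(x)}^2<1$ for one such $\sigma$. Nothing else changes.
\end{remark}

A colouring argument extends Lemma \ref{lem:interp}\ref{it:her} to sets covered by finitely many geometric progressions with a common ratio.

\begin{proposition}\label{prop:cosets}
Let $M\subset\CC$ be a number field and let $\gamma\in M$ with $\abs{\gamma}>1$. Let $Y\subset M$ be a generalised polynomial set whose nonzero elements lie in finitely many cosets of $\langle\gamma\rangle$. Then $Y_+=\set{y\in Y}{\abs{y}\geq1}$ is hereditary.
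\end{proposition}

\begin{proof}
The set $Y_+$ is generalised polynomial, because the map $\abs{y}^2=(\Re y)^2+(\Im y)^2$ is. Put
\[
D=\set{x-y}{x,y\in Y_+,\ x\neq y,\ 1\leq\abs{x/y}<4}.
\]
Only finitely many quotients $x/y$ occur here, since they lie in finitely many cosets of $\langle\gamma\rangle$ and have modulus in $[1,4)$. As $x-y=(x/y-1)y$, the set $D$ is bounded away from $0$ and lies in finitely many cosets of $\langle\gamma\rangle$. It is therefore covered by finitely many $4$-lacunary sets $D_1,\dots,D_r$, each of the form $\set{a\gamma^{ei}}{i\in\NN_0}$ with $a\neq0$ and $\abs{\gamma}^e\geq4$. Lemma \ref{lem:interp}\ref{it:xi} with $t=1/2$ gives $\xi_1,\dots,\xi_r$ such that $\fpa{\Re(\xi_\nu u)}\geq1/3$ for all $u\in D_\nu$.

Colour each $x\in Y_+$ by the vector
\[
\bigl(\floor{3\fp{\Re(\xi_\nu x)}}\bigr)_{\nu=1}^r\in\{0,1,2\}^r.
\]
The colour classes are generalised polynomial. If $x$ and $y$ have the same colour, then $\fpa{\Re(\xi_\nu(x-y))}<1/3$ for all $\nu$, and so $x-y\notin D$. Thus each of the finitely many classes is $4$-lacunary, and is hereditary by Lemma \ref{lem:interp}\ref{it:her}.
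\end{proof}

\section{From sets of values to sets of powers}\label{sec:pow}

It remains to establish Theorem \ref{thm:B}. A vanishing sum is called \emph{minimal} if none of its proper nonempty subsums vanishes. We use the following theorem of Evertse, Schlickewei and Schmidt.

\begin{theorem}[{\cite[Thm.\ 1.1]{ESS}}]\label{thm:ESS}
For every finitely generated group $\Gamma\subset\CC^\times$ and every $h\geq2$ there is a number $B(h,\Gamma)$ with the following property. For all $c_1,\dots,c_h\in\CC^\times$ there are, up to a common factor, at most $B(h,\Gamma)$ tuples $(u_1,\dots,u_h)\in\Gamma^h$ for which $c_1u_1+\dots+c_hu_h$ is a minimal vanishing sum.
\end{theorem}

Dividing by $-c_hu_h$ puts the equation in the form considered in \cite{ESS}. What matters to us is that the bound does not depend on the coefficients.

\begin{proposition}\label{prop:cover}
Let $\gamma\neq0,1$ be an algebraic number whose conjugates generate a torsion-free group $\Gamma\subset\CC^\times$. Let $S$ be a finite subset of $M=\QQ(\gamma)$, and put $X=\set{\Tr_{M/\QQ}(\gamma^js)}{j\in\NN_0,\ s\in S}$. Then for $N$ large enough, the nonzero elements of
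\[
Y=\set{x\in M}{\Tr_{M/\QQ}(\gamma^kx)\in X\text{ for all }0\leq k<N}
\]
lie in finitely many cosets of $\langle\gamma\rangle$.
\end{proposition}

\begin{proof}
Put $m=[M:\QQ]$ and $B=\max_{2\leq h\leq2m}B(h,\Gamma)$, and take $N>4^mB\abs{S}$. Let $x\in Y$ be nonzero. For each $0\leq k<N$ choose $j(k)\in\NN_0$ and $s(k)\in S$ with
\[
\sum_\sigma\sigma(x)\,\sigma(\gamma)^k-\sum_\tau\tau(s(k))\,\tau(\gamma)^{j(k)}=0,
\]
where $\sigma$ and $\tau$ run over the embeddings of $M$ into $\CC$. Omit the second sum if $s(k)=0$, so that all terms are nonzero. Partition the terms into minimal vanishing sums, and consider the one containing $x\gamma^k$. Let $I\ni\mathrm{id}$ and $J$ be the sets of those $\sigma$ and $\tau$ that occur in it.

There are at most $4^m\abs{S}$ possibilities for $(I,J,s(k))$. For each of them, Theorem \ref{thm:ESS} leaves at most $B$ possibilities for the tuple
\[
\bigl((\sigma(\gamma)^k)_{\sigma\in I},\ (\tau(\gamma)^{j(k)})_{\tau\in J}\bigr)
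\]
up to a common factor. Hence two indices $k\neq k'$ give the same triple $(I,J,s)$ and proportional tuples. With $a=k'-k\neq0$ and $b=j(k')-j(k)$, this means that
\[
\sigma(\gamma)^a=\gamma^a\quad(\sigma\in I),\qquad\qquad\tau(\gamma)^b=\gamma^a\quad(\tau\in J).
\]
Since $\Gamma$ is torsion-free, we get $I=\{\mathrm{id}\}$ and $\gamma^a\neq1$. The set $J$ is nonempty because $x\gamma^k\neq0$. It follows that $b\neq0$, and then, by torsion-freeness again, that $J$ has just one element $\tau$. Our vanishing sum now reads
\[
x\gamma^k=\tau(s)\,\tau(\gamma)^{j(k)},\qquad\text{where }\tau(\gamma)^b=\gamma^a.
\]
Thus $x\in\tau(s)G$, where $G$ is the preimage in $\Gamma$ of the torsion subgroup of $\Gamma/\langle\gamma\rangle$. That torsion subgroup is finite, as $\Gamma$ is finitely generated, and there are only finitely many numbers $\tau(s)$.
\end{proof}

The two reductions that open the next proof, to $\abs{\beta}>1$ and then to a power of $\beta$, follow \cite[\S6]{BK}.

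\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $K=\QQ(\beta)$ and $X=\set{n_i}{i\in\NN_0}$, and let $L\neq0$ be as in \eqref{eq:L}. We may assume that $\beta$ has infinitely many distinct powers. The linear map $x\mapsto(L(\beta^kx))_{0\leq k<[K:\QQ]}$ is injective on $K$, since for $x\neq0$ these elements $\beta^kx$ span $K$. It sends each $\beta^i$ to a tuple of elements of $X$, so $X$ is infinite.

We claim that $X$ is unbounded. Given a generalised polynomial map on $\QQ$, any bounded interval can be split into finitely many points and intervals, on each of which the map agrees with a polynomial. This follows by induction on the formula, because the floor of a polynomial is a step function on a bounded interval. If $X$ were bounded, then $1_X$ would equal $1$ infinitely often on one such piece, and so $X$ would contain all rationals in some open interval. This is impossible, since the recurrence gives $X\subset\ZZ[1/q]$ for some $q\in\NN$.

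As $n_i=\Tr_{K/\QQ}(z\beta^i)$ for some $z\in K$, some conjugate of $\beta$ therefore has modulus greater than $1$. Being generalised polynomial depends only on the $\QQ$-linear structure of $K$, so we may replace $\beta$ by this conjugate and assume that $\abs{\beta}>1$.

Let $d$ be the order of the torsion subgroup of the group generated by the conjugates of $\beta$. The $d$-th powers in that group form a torsion-free group, which contains the conjugates of $\gamma=\beta^d$. Put $M=\QQ(\gamma)$. For $0\leq r<d$, choose $s_r\in M$ such that $L(\beta^rx)=\Tr_{M/\QQ}(xs_r)$ for all $x\in M$. With $S=\{s_0,\dots,s_{d-1}\}$ we then have
\[
X=\set{\Tr_{M/\QQ}(\gamma^js)}{j\in\NN_0,\ s\in S}.
\]
Since $X$ is infinite, we can fix a nonzero $s\in S$.

Let $Y$ be the set from Proposition \ref{prop:cover}. It is a finite intersection of preimages of $X$ under linear maps, so it is generalised polynomial, and it contains $\gamma^js$ for every $j\in\NN_0$. All but finitely many of these numbers lie in $Y_+$, which is hereditary by Proposition \ref{prop:cosets}. Hence $E=\set{\gamma^js}{j\in\NN_0}$ is generalised polynomial in $M$, and so in $K$. The same is then true of
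\[
\set{\beta^i}{i\in\NN_0}=\bigcup_{r=0}^{d-1}\beta^rs^{-1}E.\qedhere
\]
\end{proof}

\end{document}
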